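# Annotation-free recovery of molecular configurations in crowded and noisy microscopic images based on quadratic image channels

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A method is proposed that learns the appearance of adsorbed molecules and their orientation statistics from one unlabeled image, with proven accuracy. Products of nearby pixels form several image channels that share the same unknown molecular positions. The positions can then be eliminated by linear algebra. For generic appearances on a sufficiently sampled footprint, $K$ configurations are recovered when the molecules are only about $\sqrt K$ pixels apart. Earlier guarantees at high noise required a gap of a whole molecular diameter or a special placement law. Continuous orientations are also covered. For a disordered layer with $M$ pixels and noise level $\sigma\ge1$, the error is $O(\sigma^4/\sqrt M)$. It is $O(\sigma^3/\sqrt M)$ for one configuration or for generic pair statistics, and this rate is optimal for $K\ge2$ configurations. At low noise, every molecule is located with an F1 score of exactly 1, with high probability. The results are theoretical.

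## 1. INTRODUCTION

The adsorption behavior of a molecule is usually inferred from the orientations of many copies in scanning probe microscopy (SPM) images. Wu [1] automated this task for iron(II) phthalocyanine (FePc) on Se-terminated Au(111). A Faster R-CNN trained from six hand-labeled images located the molecules with accuracy and recall above 99%, and a cross-shaped kernel measured their angles. Related tools use convolutional networks [2], shape descriptors [3] or few-shot learning [4]. They all need molecules that are individually visible. Sparse blind deconvolution needs no labels [5], and has guarantees for a single motif placed sparsely at random [6].

The theory of multi-target detection goes further. It recovers a repeated object from autocorrelations, even when no copy can be seen. Its identifiability and recovery results assume Poisson positions [7] or *well-separated* copies, with a gap of a full diameter [7–10]. The end-to-end guarantee of Little et al. [11] also assumes well-separated copies of one signal. For closer spacing, Lan et al. [12] and Kreymer and Bendory [13] fit nonconvex models and give numerical evidence. Abraham et al. [14] transfer convergence rates to hard-core placement models, conditional on identifiability by moments. Moment estimation for crowded data is also studied in [15], with which no detailed comparison is attempted here.

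In this paper, the labels, the prescribed kernel and the visibility requirement of [1] are removed, together with the well-separation assumption. Positions and orientations may be correlated in an unknown way. The idea is simplest for one appearance $f$ placed at positions $s$ without overlap. Then $y=f*s$ and $y^2=f^2*s$, so

$$f^2*y=f*y^2 ,$$

and the positions have disappeared. Cross-relations and subspace methods of this type are classical when several sensors are available [16–19]. The new elements are the construction of the channels from one crowded image, the proof that they suffice for fourfold symmetric molecules, and the recovery of the orientations. To my knowledge, this gives the first end-to-end guarantee for crowded multi-target detection without a prescribed placement law.

## 2. Methods

Pixels are points of $\mathbb Z^2$. Molecule $j$ has center $x_j$ and appearance $f_{\alpha_j}$, where $f_\alpha=\sum_{i=1}^n\alpha_i\varphi_i$. The images $\Phi=(\varphi_1,\dots,\varphi_n)$ are unknown and vanish outside a known footprint $D\subset[-R,R]^2$. Two models are treated.

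- **(F) Finitely many configurations.** Each $\alpha_j$ is a coordinate vector, so $\varphi_k$ is the appearance of configuration $k$. Put $K=n$.
- **(C) Continuous orientation.** Here $\alpha=(1,\cos t,\sin t,\dots,\cos Bt,\sin Bt)$ with $B\ge1$, and $t=4\theta$ for a fourfold molecule at angle $\theta$. This describes a molecule of finite angular bandwidth seen through any linear tip response. Put $K=4B+1$.

The background-subtracted image is

$$Y=y+e+\sigma\xi,\qquad y(x)=\sum_j f_{\alpha_j}(x-x_j),$$

where $\xi$ is standard Gaussian white noise. The image covers an $N\times N$ square $\Omega$ and a margin wide enough for the fixed windows below. Put $M=N^2$, and let $\langle\cdot\rangle$ denote the average over $\Omega$. The deterministic term $e$ represents defects and model error, with $|e|\le1$ and $\sum|e|\le\eta M$. The numbers $n$, $\sigma$ and $\eta$ are known.

The layer has a known **gap** $g\ge0$: pixels of different footprints differ by more than $g$ in some coordinate. Thus $g=0$ only forbids overlap.

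Let $U$ be the set of lags $u\in[-g,g]^2$ with $u\succeq0$ in lexicographic order. The lifted image $Ly$ has one linear channel $y(x)$ and one quadratic channel $y(x)y(x+u)$ for each $u\in U$. Because of the gap, no product involves two molecules. Hence $L$ is additive over the layer.

Let $\alpha^{(1)},\dots,\alpha^{(K)}$ be the coordinate vectors in (F), and the vectors at $t_k=2\pi k/K$ in (C). Write $f_k=f_{\alpha^{(k)}}$ and $q_k=Lf_k$. Then $Lf_\alpha=\sum_k s_k(\alpha)q_k$. The weights $s_k(\alpha)$ are indicators in (F). In (C) they are the interpolation weights for trigonometric polynomials of degree $2B$. Placing these weights at the centers, and zero elsewhere, gives

$$Ly=\sum_{k=1}^K q_k*s_k. \tag{1}$$

Put $W=[-KR,KR]^2$ and $W'=[-(K+1)R,(K+1)R]^2$. Let $\mathbf F(x)$ list $Ly$ on $x+W$, and let $\mathbf s(x)$ list all $s_k$ on $x+W'$. Let $\mathbf y(x)$ list $y$ on $x+V$, for a fixed window $V$. By (1), $\mathbf F=T\mathbf s$, where the columns of $T$ are the shifts $q_k(\cdot-a)|_W$, $a\in W'$. The moment matrices of orders four and three are therefore

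$$\Gamma_4=\langle\mathbf F\mathbf F^{\mathsf T}\rangle=TG_4T^{\mathsf T},\qquad \Gamma_3=\langle\mathbf F\mathbf y^{\mathsf T}\rangle=TG_3, \tag{2}$$

with $G_4=\langle\mathbf s\mathbf s^{\mathsf T}\rangle$ and $G_3=\langle\mathbf s\mathbf y^{\mathsf T}\rangle$. The layer satisfies the **disorder condition** $(\mathrm D_d)$ if $G_dG_d^{\mathsf T}\succeq\lambda^2I$ for a constant $\lambda>0$.

Let $\mathcal H$ be the space of multichannel images whose linear channel is supported in $D$ and whose channel $u$ is supported in $D\cap(D-u)$. It contains $\mathcal A=\operatorname{span}(q_1,\dots,q_K)$. For $h\in\mathcal H$ write $\tilde h(z)=\sum_xh(x)z^x$, where $z^x=z_1^{x_1}z_2^{x_2}$. Let $Q(z)$ be the matrix with columns $\tilde q_k(z)$.

Fix $d\in\{3,4\}$ and a failure probability $\delta$, and put

$$\varepsilon=\frac{(1+\sigma)^d}{\sqrt{\delta M}}+\eta .$$

The workflow has four steps.

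1. Estimate $\Gamma_d$ from $Y$, replacing each power $Y(x)^m$ by the Hermite polynomial $\sigma^m\mathrm{He}_m(Y(x)/\sigma)$. Keep the left singular vectors with singular value above $\sqrt\varepsilon$. Let $\Pi$ project onto their orthogonal complement.
2. Estimate $\mathcal A$ by the $K$ lowest eigenvectors of the quadratic form $J(h)=\sum_{a\in W'}\|\Pi\,h(\cdot-a)|_W\|^2$ on $\mathcal H$.
3. Separate the appearances inside $\mathcal A$ by the eigenvector computation of Section S3.
4. Subtract $\sigma^2$ from the zero-lag entry of $\langle LY\rangle$. Equate the result to $Q(1,1)\langle s\rangle$, using the estimated appearances, and solve by least squares.

No initial guess is needed. The cost is $M$ times a polynomial in $K$, $R$, $g$ and $|V|$.

## 3. Results

All proofs are given in the Supplementary materials. Call $\Phi$ **regular** if the following three rank conditions hold.

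- **(R1)** $Q(1,1)$ has rank $K$.
- **(R2)** The pointwise products $\varphi_i\varphi_j$, $i\le j$, are linearly independent.
- **(R3)** If $h\in\mathcal H$ and $\tilde h$ is a combination of the columns of $Q$ with rational functions as coefficients, then $h\in\mathcal A$.

Fourfold symmetry makes some channels redundant, so regularity has to be proved within the symmetric class.

**Theorem 1 (almost every molecule is regular).** *Suppose that*

$$K\le g^2+g+1 .$$

*Let $D$ be invariant under quarter turns and contain $S=[R-2\ell,R]\times[-\ell,\ell]$, where $\ell\ge K+2+g/2$ is an integer and $R>3\ell+g$. Let $\mathcal V$ be the space of quarter-turn-invariant images supported in the four turned copies of $S$. In every linear space of tuples $\Phi$ that contains $\mathcal V^n$, the irregular tuples lie in a proper algebraic subset, and so have measure zero.*

This applies to the space of all $\Phi$ and to the space of fourfold symmetric $\Phi$. The footprint may be a square, a cross, or a disc with flattened sides. The required gap does not grow with the size of the molecule.

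**Theorem 2 (recovery at any noise level).** *Let $\Phi$ be regular and let $(\mathrm D_d)$ hold. There are constants $\varepsilon_0,C>0$ such that, if $\varepsilon\le\varepsilon_0$, the following holds with probability at least $1-\delta$.*

- *In (F), all $K$ appearances, and the fraction of molecules in each configuration, are recovered with error at most $C\varepsilon$, up to relabeling.*
- *In (C), the appearance at every angle, and the means of $e^{ibt_j}$ over the molecules in $\Omega$ for $|b|\le2B$, are recovered with error at most $C\varepsilon$, up to one common change $t\mapsto\pm t+t_0$.*

*The constants do not depend on $\sigma$, $M$, $\eta$ or $\delta$. They depend on the layer only through $\lambda$.*

The remaining ambiguities only rename the recovered appearances. The next result shows which layers qualify.

**Proposition 3 (disorder).**

*(a) Take any layer in which $s=(s_1,\dots,s_K)$ satisfies $\langle ss^{\mathsf T}\rangle\succeq\lambda_0I$. In (F) this means that each configuration has positive density. Delete each molecule independently with a fixed probability $p\in(0,1)$. Then $(\mathrm D_4)$ holds, for any fixed window $W'$, with probability $1-O(1/M)$.*

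*(b) If $K=1$ and $(\mathrm D_4)$ holds with $W'$ enlarged to $[-3R,3R]^2$, then $(\mathrm D_3)$ holds with $V=[-3R,3R]^2$ for large $N$.*

*(c) Let $K\ge2$ and let $\Phi$ be regular. For a window $V$ of polynomial size, $(\mathrm D_3)$ holds for large $N$ whenever the pair statistics $\langle s_k(x)s_l(x+v)\rangle$ converge to a limit outside an algebraic set. This set is a proper subset of the attainable limits.*

By (a), even a crystalline monolayer qualifies once it has random vacancies. By (b) and Theorem 1 with $g=0$, a single generic appearance is recovered from third-order moments when the copies are allowed to touch. The requirement $M\gtrsim\sigma^6$ is the same as for well-separated copies. This proves, in two dimensions and for the present estimator, the scaling that Lan et al. [12] observed numerically in one dimension.

**Theorem 4 (lower bound).** *In (F), let $K\ge2$, $\eta=0$, and let $\Phi$ be regular. There is $c>0$ such that, for all sufficiently large $\sigma$ and $M/\sigma^6$, there are two random layers with the following properties. Their appearances are regular and within $O(\sigma^3/\sqrt M)$ of $\Phi$. Both satisfy $(\mathrm D_3)$ with probability tending to one. On one of them, any given estimator of the fractions errs by at least $c\sigma^3/\sqrt M$ with probability at least $1/4$, even if it is told all the centers.*

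The rate of Theorem 2 with $d=3$ is therefore optimal. Under $(\mathrm D_3)$, crowding and unknown positions do not change the order of the error.

Individual molecules cannot be labeled at arbitrarily high noise [12]. At low noise they can be labeled exactly. Put $D^+=D+[-g,g]^2$. Let $\Delta$ be the least Euclidean distance on $D^+$ between an appearance and a noise-free patch with no molecule centered at the origin. In (F), reduce $\Delta$ if necessary so that distinct appearances are at least $\Delta$ apart. Put

$$\nu=\sigma\Big(\sqrt{|D^+|}+\sqrt{2\log(M/\delta)}\Big).$$

**Theorem 5 (exact detection).** *Assume the hypotheses of Theorem 2, with $e=0$ and $2(\nu+\sqrt\varepsilon)<\Delta$. Mark $x\in\Omega$ if the patch of $Y$ on $x+D^+$ is within $\nu+\sqrt\varepsilon$ of a recovered appearance, and assign it the nearest one. With probability at least $1-2\delta$, the marked pixels are exactly the centers, so that F1 $=1$. Every configuration is then correct in (F), and every angle has error at most $C(\nu+\varepsilon)$ in (C).*

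*Moreover, $\Delta>0$ whenever $g\ge1$, $D$ is connected, and no appearance vanishes at a pixel of $D$.*

For FePc, the six preferred orientations in [1] are spaced by $15^\circ$. The corresponding rotated pixel grids meet only at the origin, because the only roots of unity in $\mathbb Q(i)$ are $\pm1$ and $\pm i$. The six sampled rotations of one fourfold symmetric function can therefore take any values in $\mathcal V^6$. Theorem 1 applies to this physical family with $K=6$, $g=2$, $\ell=9$ and $R\ge30$.

In a 10 nm image of $512^2$ pixels, $R=30$ is about 0.6 nm and the gap is about 0.04 nm. Well separation would require a gap of about 60 pixels, and would allow only about a quarter of the molecular density.

In model (C), the two adsorption configurations of [1] are the values $\pm1$ of $\cos12\theta=\cos3t$. Once the origin of the angle is read from the recovered appearance, Theorem 2 gives the mean of this quantity for $B\ge2$, without detecting any molecule.

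## 4. CONCLUSIONS

Quadratic channels allow molecular appearances and orientation statistics to be recovered from one crowded image at any noise level, without labels or templates. At low noise, the same workflow detects every molecule exactly.

Several limits remain.

- The method has not been tested on data, so no practical advantage over the network of [1] is claimed. The windows are large, and so may be the constants, especially for appearances that fade at the edge of $D$.
- One pixel scale is treated at a time, with on-grid centers and white noise. Departures are covered only through extra configurations or through $\eta$. In contrast, [11] treats off-grid shifts and colored noise for well-separated copies.
- Condition $(\mathrm D_3)$ fails, for example, when three or more configurations are assigned independently at random. Only $M\gtrsim\sigma^8$ is then proved sufficient, and whether $\sigma^6$ suffices is left open.

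**Data availability**

No data were generated or analyzed, and no code was run.

## REFERENCES

(1) Wu, Z.-B. Autonomous detection of molecular configurations in microscopic images based on deep convolutional neural network. arXiv:2103.04213 (2021).

(2) Ziatdinov, M., Maksov, A. & Kalinin, S. V. Learning surface molecular structures via machine vision. *npj Comput. Mater.* **3,** 31 (2017).

(3) Hellerstedt, J. et al. Counting Molecules: Python based scheme for automated enumeration and categorization of molecules in scanning tunneling microscopy images. arXiv:2203.01998 (2022).

(4) Kolev, N. L. et al. Overcoming labelled data scarcity for defect classification in scanning tunneling microscopy. arXiv:2506.01678 (2025).

(5) Cheung, S. C. et al. Dictionary learning in Fourier transform scanning tunneling spectroscopy. arXiv:1807.10752 (2018).

(6) Kuo, H.-W., Lau, Y., Zhang, Y. & Wright, J. Geometry and symmetry in short-and-sparse deconvolution. arXiv:1901.00256 (2019).

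(7) Bendory, T., Boumal, N., Leeb, W., Levin, E. & Singer, A. Multi-target detection with application to cryo-electron microscopy. arXiv:1903.06022 (2019).

(8) Bendory, T. et al. Multi-target detection with rotations. arXiv:2101.07709 (2021).

(9) Balanov, A., Kreymer, S. & Bendory, T. A note on the sample complexity of multi-target detection. arXiv:2501.11980 (2025).

(10) Balanov, A., Bendory, T. & Edidin, D. Orbit recovery under the rigid motions group. arXiv:2512.07405 (2025).

(11) Little, A., Sanz-Alonso, D., Sweeney, M. & Yang, R. Functional multi-target detection via bispectrum inversion. arXiv:2605.31579 (2026).

(12) Lan, T.-Y., Bendory, T., Boumal, N. & Singer, A. Multi-target detection with an arbitrary spacing distribution. arXiv:1905.03176 (2019).

(13) Kreymer, S. & Bendory, T. Two-dimensional multi-target detection: an autocorrelation analysis approach. arXiv:2105.06765 (2021).

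(14) Abraham, K., Balanov, A., Bendory, T. & Esteve-Yagüe, C. Sample complexity analysis of multi-target detection via Markovian and hard-core multi-reference alignment. arXiv:2510.17775 (2025).

(15) Zhang, A., Mickelin, O. & Singer, A. Image moment estimation for crowded datasets. arXiv:2610.22840 (2026).

(16) Xu, G., Liu, H., Tong, L. & Kailath, T. A least-squares approach to blind channel identification. *IEEE Trans. Signal Process.* **43,** 2982 (1995).

(17) Moulines, E., Duhamel, P., Cardoso, J.-F. & Mayrargue, S. Subspace methods for the blind identification of multichannel FIR filters. *IEEE Trans. Signal Process.* **43,** 516 (1995).

(18) Abed-Meraim, K., Loubaton, P. & Moulines, E. A subspace algorithm for certain blind identification problems. *IEEE Trans. Inf. Theory* **43,** 499 (1997).

(19) Giannakis, G. B. & Heath, R. W. Blind identification of multichannel FIR blurs and perfect image restoration. *IEEE Trans. Image Process.* **9,** 1877 (2000).

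(20) Birch, B. J. Forms in many variables. *Proc. R. Soc. Lond. A* **265,** 245 (1962).

(21) Forney, G. D. Minimal bases of rational vector spaces, with applications to multivariable linear systems. *SIAM J. Control* **13,** 493 (1975).

(22) Wedin, P.-Å. Perturbation bounds in connection with singular value decomposition. *BIT* **12,** 99 (1972).

(23) Leurgans, S. E., Ross, R. T. & Abel, R. B. A decomposition for three-way arrays. *SIAM J. Matrix Anal. Appl.* **14,** 1064 (1993).

(24) Cahill, J., Mixon, D. G. & Parshall, H. Lie PCA: density estimation for symmetric manifolds. *Appl. Comput. Harmon. Anal.* **65,** 279 (2023).

(25) Wu, Y. & Yang, P. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48,** 1981 (2020).

## Supplementary materials

### S1. Two algebraic lemmas

**Lemma A.** *Let $\beta(\varphi)=\sum_{v\in U}\sum_{x,\,x+v\in S}b_v(x)\varphi(x)\varphi(x+v)$, and let $v$ be the largest lag with $b_v\not\equiv0$. The rank of $\beta$ is at least the number of $x$ with $x,x+v\in S$ and $b_v(x)\ne0$.*

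*Proof.* In the symmetric matrix of $\beta$, take the rows $x$ and the columns $x'+v$, where $x$ and $x'$ run over these pixels. A nonzero entry requires $x'+v-x\preceq v$, that is, $x'\preceq x$. The submatrix is triangular with nonzero diagonal. ∎

The second lemma is a standard criterion of Birch type [20].

**Lemma B.** *Let $\psi_1,\dots,\psi_m$ be polynomials on a complex vector space. Suppose that the gradient of every nontrivial linear combination vanishes only on a set of codimension at least $2m-1$. Then the common zero set has codimension at least $m$.*

*Proof.* The combinations form a projective space of dimension $m-1$. The points where the Jacobian has rank below $m$ therefore have codimension at least $(2m-1)-(m-1)=m$. At all other points the zero set is smooth of codimension $m$. ∎

For quadratic forms, the hypothesis says that every nontrivial combination has rank at least $2m-1$.

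### S2. Proof of Theorem 1

Let $\mathcal E$ be the complexification of $\mathcal V^n$. An element of $\mathcal V$ is identified with its restriction to $S$. The four copies of $S$ are more than $g$ apart, so no lag connects two of them.

**Reduction to one quadratic form.** For $c\in\mathbb C^K\setminus\{0\}$, the matrix $H(c)=\sum_kc_k\alpha^{(k)}\alpha^{(k)\mathsf T}$ is nonzero. This is clear in (F). In (C), $H(c)=0$ would give $\sum_kc_ke^{ibt_k}=0$ for all $|b|\le2B$, and hence $c=0$.

Give the quadratic channels weights $w_u$. Then $w^{\mathsf T}Q(z)c$ is a quadratic form on $\mathcal E$. Choose $\gamma$ with $\gamma^{\mathsf T}H(c)\gamma=1$ and restrict to $\varphi_i=\gamma_i\varphi$. The form becomes

$$\sum_{u\in U}w_u\sum_xz^x\varphi(x)\varphi(x+u).$$

This has the shape of Lemma A, with

$$b_v(x)=\sum_r w(r,v)\,z^{rx}. \tag{S1}$$

Here $r$ runs over the four rotations. The coefficient $w(r,v)$ equals $w_{rv}$ if $rv\in U$, and $w_{-rv}z^{rv}$ otherwise. Restriction cannot increase the rank, so any lower bound from Lemma A holds for the form on $\mathcal E$.

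**The matrix $Q(z)$ loses rank at finitely many points.** Let $z\in(\mathbb C^*)^2\setminus\{\pm1\}^2$. The four characters $x\mapsto z^{rx}$ are distinct. Indeed, equality of two of them implies $z^{-x}=z^x$ for all $x$.

Polynomials of degree three interpolate arbitrary values at four points of $\mathbb C^2$. Hence there is a four-element set $\Sigma\subset[0,3]^2$ on which these characters are linearly independent. A nontrivial combination of them is then nonzero somewhere in every translate of $\Sigma$.

Let $w\ne0$, and take the largest $v$ for which (S1) is nontrivial. The set $S\cap(S-v)$ contains a square of side $2\ell+1-g\ge2K+5$. This square contains at least $(2K+2)^2$ translates of $\Sigma$, and each pixel lies in at most four. By Lemma A, the rank is at least $(K+1)^2\ge2K+1$.

If $g\ge1$, then $|U|=2g^2+2g+1\ge K+1$, and we select $K+1$ quadratic rows of $Q$. If $g=0$, then $K=1$, and we select both rows. In that case a combination that involves the quadratic row has Hessian rank at least three. The linear row alone has the constant gradient $\big(\sum_rz^{rx}\big)_{x\in S}$, which is nonzero.

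In both cases Lemma B shows that, for fixed $z$ and $c$, the equation $Q(z)c=0$ has codimension at least $K+1$ in $\mathcal E$. The solutions $(z,[c],\Phi)$ thus have dimension at most

$$2+(K-1)+\dim\mathcal E-(K+1)=\dim\mathcal E .$$

For generic $\Phi$, the matrix $Q(z)$ therefore has rank below $K$ at only finitely many $z\in(\mathbb C^*)^2$. A Laurent polynomial other than a monomial vanishes on a curve, so the $K\times K$ minors of $Q$ are coprime.

**Conditions (R1) and (R2).** The lag $0$ and the lags with $u_1\ge1$, $u_2\ge0$ represent the $g^2+g+1$ rotation classes. Select $K$ of them and take $z=(1,1)$. For nonzero $w$ supported on these lags, all $b_v$ are constant, with $b_0=4w_0$ and $b_u=2w_u$ for the other selected $u$. Lemma A gives rank at least $(2\ell+1-g)^2\ge2K-1$.

By Lemma B with $m=K$, the pairs $([c],\Phi)$ with $Q(1,1)c=0$ have dimension at most $\dim\mathcal E-1$. Hence (R1) holds generically.

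The vectors $(\varphi_i(x))_i$ for $x\in S$ are free, and $|S|\ge n(n+1)/2$. Their outer products generically span the symmetric matrices, which is (R2).

**The edge matrices.** In row $u$ of $Q$, the exponent of $z_1$ is at most $R-u_1$. The coefficients of these powers form the right edge matrix. At $z_2=1$, a combination of its rows reduces as above to a form with $b_v(x)=w_v$ if $x_1+v_1=R$, and $b_v(x)=0$ otherwise. Its rank is at least $2\ell+1-g\ge2K-1$.

The count used for (R1) shows that this edge matrix generically has rank $K$. By quarter-turn invariance, the other three edge matrices, with the transverse variable set to 1, differ from it only in the order of the rows.

**Condition (R3).** Let $\tilde h=Qc(z)$ with $h\in\mathcal H$ and rational $c(z)$. By Cramer's rule, every $K\times K$ minor of $Q$ times $c_k$ is a Laurent polynomial. The minors are coprime, so each $c_k$ is a Laurent polynomial.

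We now use the degree argument of [21]. Let $m$ be the largest exponent of $z_1$ in $c$. The right edge matrix has rank $K$ over $\mathbb C(z_2)$, so some row $u$ of $Qc$ contains the power $z_1^{m+R-u_1}$. Since $h\in\mathcal H$, this forces $m\le0$. The other three edges give the other three bounds on the exponents. Hence $c$ is constant, and (R3) holds.

**Real tuples.** Given (R1), condition (R3) concerns the linear system for $h$ in which all $(K+1)$-minors of $[Q,\tilde h]$ vanish. It says that the solution space has its least possible dimension, $K$. Regularity is thus the nonvanishing of at least one member of a family of real polynomials in $\Phi$. One of them is nonzero on $\mathcal E$. It is therefore nonzero on $\mathcal V^n$, and on every larger space. ∎

### S3. Proof of Theorem 2

**Step 1.** The expectation of $\sigma^m\mathrm{He}_m(Y(x)/\sigma)$ is $(y(x)+e(x))^m$, and different pixels are independent. Each estimated entry of $\Gamma_d$ therefore has bias $O(\eta)$.

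Each entry is an average of $M$ terms of variance $O((1+\sigma)^{2d})$. A term involves at most four pixels, so it is independent of all but at most 16 others. By Markov's inequality for the total squared error, $\Gamma_d$ and $\langle Ly\rangle$ are estimated within $C\varepsilon$ with probability at least $1-\delta$. We work on this event.

By (2) and $(\mathrm D_d)$, the range of $\Gamma_d$ equals that of $T$. Let $\tau$ be the least nonzero singular value of $T$. The nonzero singular values of $\Gamma_d$ are at least $\lambda\min(\tau,\tau^2)$. For small $\varepsilon$, the threshold $\sqrt\varepsilon$ therefore selects the correct rank.

A perturbation of size $\varepsilon$ moves a singular subspace by $O(\varepsilon/\text{gap})$, where the gap separates its singular values from the rest [22]. Hence $\Pi$ is within $C\varepsilon$ of the projector onto $(\operatorname{range}T)^\perp$.

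**Step 2.** We show that $\ker J=\mathcal A$ for the exact projector. Clearly $\mathcal A\subset\ker J$.

For any $K+1$ rows of $Q$, let $v(z)$ be the vector of their signed $K\times K$ minors. Then $v^{\mathsf T}Q=0$, and the exponents of $v$ lie in $W$. Let $v^-$ be the multichannel image on $W$ whose value at $x$ is the coefficient of $z^{-x}$ in $v$. For $h\in\mathcal H$, the inner product of $v^-$ with $h(\cdot-a)|_W$ is the coefficient of $z^{-a}$ in $v^{\mathsf T}\tilde h$. Taking $h=q_k$ shows that $v^-\perp\operatorname{range}T$.

If $J(h)=0$, all restricted shifts of $h$ lie in $\operatorname{range}T$, so $v^{\mathsf T}\tilde h=0$. Thus all $(K+1)$-minors of $[Q,\tilde h]$ vanish. By (R1) and (R3), $h\in\mathcal A$. The exact $J$ consequently has a spectral gap above its $K$ zero eigenvalues, and $\mathcal A$ is estimated within $C\varepsilon$.

**Step 3.** The linear channels of $\mathcal A$ span the same $n$-dimensional space as the $\varphi_i$. Choose an orthonormal basis $\psi_i$ of this space. By (R2), each $h\in\mathcal A$ has unique coordinates $(m,H)$, with $H$ symmetric, such that its linear channel is $\sum m_i\psi_i$ and its zero-lag channel is $\sum H_{ij}\psi_i\psi_j$.

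*Model (F).* For an unknown invertible matrix $Z$, whose columns represent the $\varphi_k$, these coordinates are $m=Zc$ and $H=Z\operatorname{diag}(c)Z^{\mathsf T}$. Draw two Gaussian vectors in $\mathcal H$ beforehand, and project them onto $\mathcal A$. They give

$$H(H')^{-1}=Z\operatorname{diag}(c_k/c_k')Z^{-1},$$

which has distinct eigenvalues almost surely. This is simultaneous diagonalization [23]. An eigenvector $\gamma$ is $\kappa$ times a column of $Z$. The element of $\mathcal A$ with $m=\gamma$ has $H=\gamma\gamma^{\mathsf T}/\kappa$, which fixes $\kappa$. Every $\varphi_k$ is thus determined.

*Model (C).* The generator of rotations is found from a linear system, in the spirit of [24]. Consider all matrices $\Lambda$ for which

$$(m,H)\mapsto(\Lambda m,\ \Lambda H+H\Lambda^{\mathsf T})$$

maps $\mathcal A$ into itself. To identify them, write the appearance as $\sum_{|b|\le B}\phi_b\zeta^b$ with $\zeta=e^{it}$, and use the basis $\phi_b$. The space $\mathcal A$ is spanned by the elements with $m_a=\zeta^a$ and $H_{ab}=\zeta^{a+b}$. All its elements therefore satisfy $H_{ab}=m_{a+b}$ whenever $|a+b|\le B$.

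Put $\mu_a(\zeta)=\zeta^{-a}\sum_b\Lambda_{ab}\zeta^b$. The image of a spanning element has $m_a=\zeta^a\mu_a$ and $H_{ab}=\zeta^{a+b}(\mu_a+\mu_b)$. Hence $\mu_{a+b}=\mu_a+\mu_b$ in this range, and $\mu_a=a\mu_1$. Both $\zeta^B\mu_1$ and $\zeta^{-B}\mu_1$ have exponents in $[-B,B]$, so $\mu_1$ is constant.

The solutions are thus exactly the multiples of $\operatorname{diag}(ib)$, which is differentiation in $t$. The eigenvectors of a nonzero real solution, ordered by eigenvalue, are $\kappa_b\phi_b$ up to the reversal $t\mapsto-t$. Choose them in conjugate pairs. In this basis the elements of $\mathcal A$ satisfy

$$H_{ab}=\frac{\kappa_{a+b}}{\kappa_a\kappa_b}\,m_{a+b}.$$

The pair $(a,b)=(0,0)$ gives $\kappa_0$, and $(1,-1)$ gives $|\kappa_1|$. Taking $\kappa_1>0$ fixes the origin of $t$. The pairs $(a,1)$ with $1\le a<B$ then give the other $\kappa_b$.

With estimated input, spans and null spaces are replaced by singular subspaces of the known dimension, and equations by least squares. Every operation is a spectral projection across a gap, a full-rank linear solve, the extraction of a simple eigenvector, or a smooth scalar operation. Each is locally Lipschitz, so the appearances have error at most $C\varepsilon$.

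**Step 4.** Averaging (1) gives $\langle Ly\rangle=Q(1,1)\langle s\rangle+O(1/N)$, and $1/N\le\varepsilon$. By (R1), $\langle s\rangle$ is recovered within $C\varepsilon$.

Since $\sum_ks_k(\alpha)=1$, the number of molecules per pixel is $\sum_k\langle s_k\rangle$. It is bounded below by a multiple of $\lambda$, because each row of $G_d$ has norm at least $\lambda$. Dividing by it gives the fractions in (F). In (C), use in addition $e^{ibt}=\sum_ks_k(\alpha)e^{ibt_k}$ for $|b|\le2B$. ∎

The constants depend only on $\Phi$, $\lambda$, the fixed geometry and the two Gaussian vectors. They are locally uniform in $\Phi$ wherever the rank of $T$ is locally constant, which is again a generic condition.

### S4. Proof of Proposition 3

**(a)** The expectation of $G_4$ is a positive semidefinite matrix plus the averaged covariance of $\mathbf s$. The deletions are independent, so this covariance is block diagonal over the positions in the window. Each block is at least $\big(p(1-p)\lambda_0-O(1/N)\big)I$. The entries of $G_4$ have variance $O(1/M)$, and Chebyshev's inequality finishes the proof.

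**(b)** Let $h$ be a unit vector on $W'=[-2R,2R]^2$. Put $s_h(x)=\sum_ah(a)s(x+a)$ and $y_h(x)=\sum_ah(a)y(x+a)$. Then $y_h(x)=\sum_bf(b)s_h(x-b)$.

This is a combination of values of $s$ on $x+[-3R,3R]^2$. Its coefficient vector has norm at least some $c>0$, by compactness and because a convolution of nonzero finitely supported images is nonzero. Hence $\langle y_h^2\rangle\ge\lambda c^2$. Shifting the average gives

$$\langle y_h^2\rangle=\sum_bf(b)\langle s_h(x)y_h(x+b)\rangle+O(1/N)=h^{\mathsf T}G_3(h*f)+O(1/N).$$

Since $\|h*f\|\le\|f\|_1$, the norm $\|G_3^{\mathsf T}h\|$ is bounded below for large $N$.

**(c)** The limit of $G_3$ is linear in the limiting pair statistics. It is enough to exhibit one layer for which $\det(G_3G_3^{\mathsf T})$ has a nonzero limit.

Call a molecule *mixed* if it independently has appearance $f_1$ with probability $p\in(0,1)$, and $f_2$ otherwise. Put $\bar f=pf_1+(1-p)f_2$. By (R2), $\bar f\ne0$ and $f_1\ne f_2$.

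Let $\rho=2(K+2)R+g+1$ and $V=[-(K+1)\rho,(K+1)\rho]^2$. For $j=2,\dots,K$, form a pair whose second molecule is mixed and is displaced from the first by $(j\rho,0)$. The first molecule is mixed if $j=2$, and has appearance $f_j$ otherwise. Repeat these pairs periodically, so far apart that no entry of $G_3$ involves two pairs.

Put $c_k(v)=\lim\langle s_k(x)y(x+v)\rangle$. A left null vector $(h_k)$ of the limiting $G_3$ satisfies $\sum_kh_k*c_k=0$ on $V$. The pieces of this sum around distinct multiples of $(\rho,0)$ have disjoint supports.

- Around $(j\rho,0)$ with $j\ge3$, the equation gives $h_j*\bar f=0$, so $h_j=0$.
- Around $(2\rho,0)$, it gives $ph_1+(1-p)h_2=0$.
- Around the origin, it then gives $h_1*(f_1-f_2)=0$.

Hence all $h_k$ vanish. ∎

### S5. Proof of Theorem 4

Use the layer of S4(c) with $p=1/3$, and put $f_*=\sqrt{p(1-p)}\,(f_1-f_2)$. Then

$$f_1=\bar f+\sqrt{\tfrac{1-p}{p}}\,f_*,\qquad f_2=\bar f-\sqrt{\tfrac{p}{1-p}}\,f_* .$$

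For the second layer, keep the centers, $\bar f$, $f_*$ and $f_3,\dots,f_K$. Replace $p$ by $p+\omega$, both in these formulas and in the mixing, where $\omega=c_0\sigma^3/\sqrt M$. For small $\omega$, regularity and $(\mathrm D_3)$ persist by continuity and the law of large numbers.

Reveal the centers and the complete footprints of all molecules that meet the image. The two laws then differ only in $O(M)$ independent coordinates, one along $f_*$ for each mixed molecule. Each coordinate has the form $v+\sigma\xi$. Under both laws, $v$ is bounded, with mean zero and variance $\|f_*\|^2$. Its moments $m_k$ and $m_k'$ differ by at most $C^k\omega$ for $k\ge3$.

We apply the usual moment-matching bound [25]. The density of $v+\sigma\xi$ relative to that of $\sigma\xi$ is $\sum_km_k\mathrm{He}_k(\cdot/\sigma)/(k!\,\sigma^k)$. By Jensen's inequality it is at least $e^{-\|f_*\|^2/2\sigma^2}$. Orthogonality of the Hermite polynomials gives, for $\sigma\ge1$,

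$$\chi^2\le e^{\|f_*\|^2/2\sigma^2}\sum_{k\ge3}\frac{(m_k-m_k')^2}{k!\,\sigma^{2k}}\le C\omega^2\sigma^{-6}.$$

The total Kullback–Leibler divergence is at most $Cc_0^2$. For small $c_0$, Pinsker's inequality bounds the total variation distance by $1/4$.

The expected fractions differ by a multiple of $\omega$, even after relabeling, because their sums of squares do. The realized fractions fluctuate by $O(1/\sqrt M)$, which is negligible beside $\omega$ for large $\sigma$. An estimator accurate to a small multiple of $\omega$ would therefore distinguish the two layers. Every test errs with probability at least $3/8$ on one of them, which proves the claim. ∎

### S6. Proof of Theorem 5

By Gaussian concentration and a union bound, all $M$ noise patches have norm at most $\nu$ with probability at least $1-\delta$. Intersect this event with that of Theorem 2, and take $\varepsilon_0$ so small that $C\varepsilon\le\sqrt\varepsilon$.

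At a center, the gap makes the noise-free patch equal to an appearance. The distance to a recovered appearance is therefore at most $\nu+C\varepsilon$, and the pixel is marked. At any other pixel the distance is at least $\Delta-\nu-C\varepsilon>\nu+\sqrt\varepsilon$, and the pixel is not marked.

The appearance assigned to a center is within $2(\nu+C\varepsilon)<\Delta$ of the true one. In (F) it is therefore correct. In (C), the $\varphi_i$ are linearly independent, so the distance between two appearances is at least a constant times $|e^{it}-e^{it'}|$. This gives the bound on the angles.

For the last claim, suppose that a patch with no center at the origin equals an appearance on $D^+$. Some footprint $D+a$ with $a\ne0$ then meets $D$. It is connected and not contained in $D$, so it contains a pixel of $D^+\setminus D$. The patch is nonzero at this pixel and the appearance is zero, which is a contradiction. The sets of possible patches and appearances are compact, so $\Delta>0$. ∎
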